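\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Constraining Approximate Solutions\\ of the Fundamental Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-Lie algebra with a positive definite invariant metric is known to be a direct sum of four dimensional and abelian algebras. We prove that this classification is stable, uniformly in the dimension. Every Euclidean 4-form lies within Schatten 4-distance $C|J|^{1/2}$ of a sum of orthogonal simple forms, where $J$ is its violation of the fundamental identity and $C$ is a universal constant. The exponent and the Schatten index are optimal. The same holds for forms of every degree $p\ge4$.
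\end{abstract}

\section{Introduction}

The Lagrangians proposed in \cite{BL,Gus} for coincident membranes in M-theory are built from a 3-Lie algebra \cite{Fil}. When the kinetic terms are positive, the structure constants define a 4-form $f$ on a Euclidean space $V=\mathbb R^n$, and supersymmetry requires the vanishing of
\be\label{FI}
J_{ij,abcd}=f_{amij}f_{mbcd}+f_{bmij}f_{amcd}+f_{cmij}f_{abmd}+f_{dmij}f_{abcm}\ .
\ee
This is the fundamental identity. Gauntlett and Gutowski \cite{GG} proved that its solutions are the sums of simple forms on mutually orthogonal 4-planes, as conjectured in \cite{FP}. The theorem was obtained independently by Papadopoulos \cite{Pap} and earlier by Nagy \cite{Nagy}, and it holds for forms of any degree $p\ge4$ \cite{Nagy,Pap2}. Later work treated indefinite metrics \cite{MFM,Fig}, brackets with less antisymmetry \cite{BL6}, and equations for other orthogonally decomposable tensors \cite{BDHR}.

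All of these results assume an exact identity. They leave room for large, strongly interconnected algebras in which $J$ is merely small compared with the individual terms of \eqref{FI}, as one might hope for in a regularisation of the Nambu bracket. (The truncations of \cite{HHM,CHMS} keep the identity and give up the positive invariant metric.) Compactness and the {\L}ojasiewicz inequality do not settle the matter, because the bounds they give depend on $n$.

Here we replace the classification by an inequality that holds for all forms. Let $f$ be a $p$-form and put $q=p-1$. The letters $I,L$ stand for ordered lists of $p-2$ indices and $K$ for a list of $q$ indices. We write $X_jt$ for a matrix $X$ acting on the $j$th slot of a tensor $t$, and $X\cdot t=\sum_jX_jt$. Define
\be
(D_I)_{ab}=f_{abI}\ ,\qquad J_I=D_I\cdot f\ ,\qquad (Tx)_K=x_af_{aK}\ ,\qquad h=T^*T\ ,\qquad M=TT^*\ .
\ee
For $p=4$ this $J$ is \eqref{FI}, and $M$ is the coupling in the sextic potential of the membrane theory. Let $|t|^2$ be the sum of the squares of all components of a tensor or operator. Let $\|f\|_4=(\tr h^2)^{1/4}=|M|^{1/2}$ be the Schatten 4-norm of $T$. Each term in \eqref{FI} has norm $\|f\|_4^2$.

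\medskip\noindent{\bf Theorem.} {\it For each $p\ge4$ there is a constant $C_p$, independent of $n$, with the following property. For every $p$-form $f$ on $\mathbb R^n$ there is a sum $g$ of simple forms on mutually orthogonal $p$-planes in $\mathbb R^n$ such that
\be\label{main}
\|f-g\|_4^2+|M_f-M_g|+\big(\tr h_fh_{f-g}\big)^{1/2}\le C_p\,|J(f)|\ .
\ee
In particular, if $h_f\ge\mu>0$ then $|f-g|\le C_p\,\mu^{-1/2}|J(f)|$.}
\medskip

No smallness or non-degeneracy is assumed in \eqref{main}. The case $p=4$, $J=0$ is the result of \cite{GG}. We use the exact classification (for $p\ge4$, $J=0$ implies that $f$ is a sum of orthogonal simple forms) only in dimensions bounded in terms of $p$.

A dimension-free result in a similar spirit is Kitaev's theorem on approximate $C^*$-algebras \cite{Kit}. The closest work in method is the expander decomposition of Kun \cite{Kun} and its matrix version by Alekseev, Liu and Thom \cite{ALT}. Step (C) below follows their strategy of choosing projections of least rank, improving them and, as in \cite{ALT}, separating them with resolvents. Their theorems concern a fixed number of generators, whereas the number of matrices $D_I$ grows with $n$, so we give a full proof of what we need.

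\section{Analysis}

Throughout, $c$ and $C$ are positive constants depending only on $p$, and so are the constants implied by $O(\cdot)$. The operator norm is $\|\cdot\|$, and all projections are orthogonal. Auxiliary letters introduced within a step are local to that step.

We treat first the case in which $h$ is close to the identity, and then the general case. The following facts are needed in both. The tensor $J$ is a sum of $p$ signed index permutations of $M$. It is therefore linear in $M$, and
\be\label{JM}
|J(f)-J(f')|\le p\,|M_f-M_{f'}|\ .
\ee
For an oriented $p$-plane $E$, let $\nu_E$ be its volume form divided by $\sqrt{q!}$, and let $U_E=T_{\nu_E}$. Then $U_E^*U_E=P_E$ and $U_EU_E^*=\Pi_E$ are the projections onto $E$ and $\Lambda^qE$.

For a matrix $X$ and a tensor $t$ put
\be
\Phi(X)=\sum_ID_IXD_I^*=T^*X_1T\ ,\qquad \cE(t)=\sum_I|D_I\cdot t|^2\ .
\ee
Thus $\Phi(1)=h=-\sum D_I^2$. As an operator on $V\otimes V$, $\Phi=\sum D_I\otimes D_I$ is symmetric, and $\Phi_{jk}$ denotes its action on slots $j,k$. On matrices $D_I\cdot X=[D_I,X]=\ad_IX$, so $\cE(X)=\langle X,\Delta X\rangle$ with $\Delta=-\sum\ad_I^2$. If $X$ is symmetric with eigenvalues $x_a$, then in its eigenbasis
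\be\label{weights}
\cE(X)=\sum_{a,b}w_{ab}(x_a-x_b)^2\ ,\qquad w_{ab}=\sum_If_{abI}^2\ ,\qquad \sum_bw_{ab}=h_{aa}\ .
\ee
Contracting $Y\cdot f$ with $f$ on $q$ indices gives, for any matrix $Y$,
\be\label{moment}
\mu(Y):=T_{Y\cdot f}^*T=Yh+q\,\Phi(Y^*)\ ,\qquad |Y\cdot f|^2=p\,\langle Y,\mu(Y)\rangle\ .
\ee
Let $D_I'=\sum_{j\ge3}(D_I)_j$, and regard a $p$-index tensor as a family of matrices labelled by its last $p-2$ indices. The definition of $J$ then reads
\be\label{comm}
[D_I,D_L]=(J_I)_L-(D_I'f)_L\ .
\ee
Finally, we often use the elementary bounds
\be\label{CS}
\Big|\sum A_\alpha t_\alpha\Big|^2\le\Big\|\sum A_\alpha A_\alpha^*\Big\|\sum|t_\alpha|^2\ ,\qquad
\sum|A_\alpha t|^2\le\Big\|\sum A_\alpha^*A_\alpha\Big\|\,|t|^2\ .
\ee

\subsection{Approximate solutions when $h$ is close to the identity}

For $0<\eta\le1$, call $f$ {\it $\eta$-flat} if
\be
h\le1\ ,\qquad \tr(1-h)\le\eta n\ ,\qquad |J|^2\le\eta n\ .
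\ee
We assume this throughout the subsection. Our aim is to find one $p$-plane that almost decouples. We write $t\approx t'$ if $|t-t'|^2\le C\eta n$, where all free indices and labels are summed in the norm.

Since $h\le1$, we have $\|\Phi\|\le1$ and $\cE(X)\le4|X|^2$. By \eqref{moment}, $\Phi\le1/q$ on skew matrices. Taking $Y=D_I$ in \eqref{moment} gives
\be\label{Nf}
h_jf\approx f\ ,\qquad N_{jk}f\approx0\quad(j\ne k)\ ,\qquad\text{where }N=1-q\Phi\ .
\ee
Applying Cauchy--Schwarz to \eqref{weights} gives a form of Connes' rounding inequality \cite{Con} for the spectral projections of a symmetric matrix:
\be\label{round}
\int_0^\infty\cE\big(\one(X>s)\big)\,s\,ds\le|X|\,\cE(X)^{1/2}\ .
\ee
Let $f_P$ be the restriction of $f$ to the range of a projection $P$. Then $h_{f_P}\le PhP$, and
\be\label{restrict}
\tr(Ph)-\tr h_{f_P}=|TP-T_{f_P}|^2\le q\,\cE(P)\ ,\qquad |J(f_P)|\le|P_1J|+p\,\cE(P)^{1/2}\ .
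\ee
The first bound counts the components of $f$ with indices on both sides of $P$. For the second, $M_{f_P}$ differs from the restriction of $M$ by $P^{\otimes q}T(1-P)T^*P^{\otimes q}$, whose norm is at most $\cE(P)^{1/2}$.

\medskip\noindent{\bf (A) Smoothing.} {\it For any finite family of symmetric matrices with $\sum X^2\le1$, and any $t\ge0$,}
\be\label{smooth}
\sum_X\cE(e^{-t\Delta}X)\le C\big(e^{-ct}+\sqrt\eta\big)n\ ,\qquad |X-e^{-t\Delta}X|^2\le t\,\cE(X)\ .
\ee

The second bound follows from $(1-e^{-u})^2\le u$. The first is a Bochner argument. The tensor $\psi^X=(X_2-X_1)f$ has $\psi^X_L=[D_L,X]$, and $\sum_X|(X_2-X_1)v|^2\le4|v|^2$ for every tensor $v$. By \eqref{Nf},
\be
-\sum_I(D_I')^2f\approx\Big(p-2-\frac{(p-2)(p-3)}q\Big)f=\frac{2(p-2)}q\,f\ .
\ee
The coefficient exceeds $1$, and $D_I'$ commutes with $X_1$ and $X_2$. Hence
\[
\sum_X\cE(X)\le\sum_{X,I}|D_I'\psi^X|^2+C\sqrt\eta\,n\ .
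\]
By \eqref{comm}, $(D_I'\psi^X)_L\approx-[\ad_I,\ad_L]X$. It follows that
\be\label{boch}
\sum_X\cE(X)\le C\sum_{X,L}\langle\ad_LX,\Delta\ad_LX\rangle+C\sqrt\eta\,n\ .
\ee
Now insert \eqref{comm} into
\[
[\Delta,\ad_L]=\sum_I\big(\ad_{[D_L,D_I]}\ad_I+\ad_I\ad_{[D_L,D_I]}\big)\ .
\]
The terms containing $D_L'$ cancel, because $D'_L$ is skew. What remains of $[\Delta,\ad_L]X$ consists of products of $(J_L)_I$, $D_I$ and $X$ in various orders, summed over $I$. Each is $\approx0$ by \eqref{CS}; for example,
\[
\sum_{X,L}\Big|\sum_I(J_L)_IXD_I\Big|^2\le\sum_{X,L,I}|(J_L)_IX|^2\le|J|^2\ .
\]
So \eqref{boch} becomes
\be\label{gap}
\sum_X\cE(X)\le C\sum_X|\Delta X|^2+C\sqrt\eta\,n\ .
\ee
Each $e^{t\ad_I^2}$ is a Gaussian average of orthogonal conjugations. By Trotter's formula $e^{-t\Delta}$ is also an average of such conjugations, so it preserves the condition $\sum X^2\le1$. Thus \eqref{gap} applies at all times, and $u(t)=\sum\cE(e^{-t\Delta}X)$ obeys $u'\le-cu+C\sqrt\eta\,n$ with $u(0)\le4n$. This proves (A).

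\medskip\noindent{\bf (B) Splitting.} {\it There are $\eta_0$ and $n_0$, depending only on $p$, such that if $\eta\le\eta_0$ and $n>n_0$ then some projection $P$ satisfies}
\be
cn\le\tr P\le n/2\ ,\qquad \cE(P)\le C\eta^{1/4}n\ .
\ee

This step distinguishes $p\ge4$ from the case of Lie algebras. We shall construct many symmetric matrices that almost commute with the $D_I$.

Let $F:V^{\otimes(p-2)}\to V\otimes V$ be the map $e_I\mapsto D_I$. Put $\tau=(2q)^{-1/2}$ and
\be
G=\big(\sqrt{FF^*}-\tau\big)_+\ ,\qquad G_{abcd}=\sum_\alpha\sigma_\alpha(\omega_\alpha)_{ab}(\omega_\alpha)_{cd}\ ,
\ee
where $\sigma_\alpha>0$ and the $\omega_\alpha$ are orthonormal skew matrices. Then $G=FB$ for some $B$ with $\|B\|\le1$. Taking partial traces of $G^2\le FF^*$ and $4\tau G\le FF^*$ gives
\be\label{Gbd}
\sum\sigma_\alpha^2\,\omega_\alpha\omega_\alpha^*\le1\ ,\qquad \sum\sigma_\alpha\,\omega_\alpha\omega_\alpha^*\le C\ .
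\ee
The operator $G$ is a corner of a 1-Lipschitz function of $\left(\begin{smallmatrix}0&F\\F^*&0\end{smallmatrix}\right)$. Such a function does not increase the norm of a commutator, as one sees in an eigenbasis (cf.\ \cite{AY}). Hence $\cE(G)\le2|J|^2$, that is,
\be\label{Ginv}
f_{amI}G_{mbcd}+f_{bmI}G_{amcd}+f_{cmI}G_{abmd}+f_{dmI}G_{abcm}\approx0\ .
\ee
Define
\be
\Psi(X)=\sum\sigma_\alpha\,\omega_\alpha X\omega_\alpha^*\ ,\qquad Y^{cb}=\Psi(e_ce_b^*)\ ,\qquad\text{so that }(Y^{cb})_{dm}=G_{dcmb}\ .
\ee
By \eqref{Gbd}, $\Psi$ is a symmetric operator on $V\otimes V$ with $\|\Psi\|\le C$. Moreover $(Y^{cb})^*=Y^{bc}$ and $\sum YY^*=\sum Y^*Y\le1$.

Write $I=(i,I')$ in \eqref{Ginv}. The list $I'$ is non-empty because $p\ge4$. Antisymmetrise in $d,i$ and apply $N$ to this pair of indices. The fourth term becomes $\approx0$ by \eqref{Nf} and \eqref{Gbd}. The third becomes $-\frac12B_{L,ab}N[D_L,D_{cI'}]$, which is $\approx0$ by \eqref{comm}, \eqref{CS} and \eqref{Nf}. The first two terms therefore say that
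\be
Z=\big(N_{12}(Y_1^{cb}+Y_2^{cb})f\big)_{diaI'}
\ee
is symmetric in $a,b$ up to $\approx$. It is also antisymmetric in $a$ and the first index of $I'$. The product of these two transpositions has order three and sends $Z$ to approximately $-Z$, so $Z\approx0$. For $j\ge3$ we have $N_{12}Y_jf=Y_jN_{12}f\approx0$. Thus the forms $\varphi^{cb}=Y^{cb}\cdot f$ satisfy $N_{12}\varphi\approx0$. Since $\sum|\varphi|^2\le Cn$,
\be\label{phiinv}
\sum\cE(\varphi)=p\sum\langle\varphi,(h_1-q\Phi_{12})\varphi\rangle\le p\sum\langle\varphi,N_{12}\varphi\rangle\le C\sqrt\eta\,n\ .
\ee
We have $[D_I,\mu(Y)]=T^*_{D_I\cdot\varphi}T+T_\varphi^*T_{J_I}$. Also $\sum T_\varphi T_\varphi^*\le p^2$, because $T_\varphi=TY^*+\sum_{j=1}^qY_jT$. Hence \eqref{phiinv} gives $\sum\cE(\mu(Y))\le C\sqrt\eta\,n$. Now set
\be
S^{cb}=\tfrac12(Y^{cb}+Y^{bc})\ ,\qquad A^{cb}=(1+q\Phi)S^{cb}\approx\mu(S^{cb})\ .
\ee
These matrices are symmetric. Using $\sum S^2\le1$, $\Phi(S)^2\le\Phi(S^2)$ and $\tr A^{cb}=\Psi(1+qh)_{cb}$, we obtain
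\be\label{Aprop}
\sum\cE(A)\le C\sqrt\eta\,n\ ,\qquad \sum A^2\le C\ ,\qquad \sum(\tr A)^2\le Cn\ .
\ee

We must check that the $A^{cb}$ are not negligible. For small $\eta$ we show in turn that
\be\label{lower}
|G|^2\ge cn\ ,\qquad \sum|S|^2\ge cn\ ,\qquad \sum|A|^2\ge cn\ .
\ee

For the first bound, \eqref{Nf} gives
\[
\sum_{I,L}\tr(D_LD_ID_LD_I)=\langle f,\Phi_{12}f\rangle\ge n/q-C\sqrt\eta\,n\ .
\]
Let $F'$ be $F$ with its singular values capped at $\tau$, so that $|F-F'|=|G|$ and $F'F'^*\le FF^*$. Replace $F$ by $F'$ in one factor of the trace at a time. By \eqref{CS}, each replacement changes the sum by at most $|G|\sqrt n$. The final sum is the inner product of $F'F'^*$ with one of its index permutations, so it is at most $|F'F'^*|^2\le\tau^2n=n/2q$. Hence $|G|^2\ge cn$.

For the second, write $\sum|S|^2=\kappa^2n$, where $\kappa\le1$. The tensor $S$ is the part of $G$ symmetric in slots $1,3$. The operator $\Psi$ is $G$ with slots $2,3$ exchanged. Since $G$ is skew in slots $1,2$, it follows that $|\Psi+G|=2\kappa\sqrt n$. As $G\ge0$, the positive part of $\Psi=\Psi_+-\Psi_-$ obeys $|\Psi_+|\le2\kappa\sqrt n$. On the other hand
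\be
\tr\Psi^3=\sum\sigma_\alpha\sigma_\beta\sigma_\gamma\,\big(\tr\omega_\alpha\omega_\beta\omega_\gamma\big)^2\ge0\ ,
\ee
so $\tr\Psi_-^3\le\tr\Psi_+^3\le C\kappa^2n$. By \eqref{Gbd}, $\tr G^{3/2}\le Cn$. H\"older's inequality now gives
\[
|G|^2\le\langle G,G+\Psi\rangle+\langle G,\Psi_-\rangle\le C\kappa^{2/3}n\ ,
\]
and hence $\kappa\ge c$.

For the third, apply $\sum_I(D_I)_1$ to \eqref{Ginv} to get $(\Phi_{12}+\Phi_{13}+\Phi_{14})G\approx G$. Here $\Phi_{12}G\approx G/q$, because $G=FB$. The other two terms have equal inner products with $G$. As $q\ge3$,
\be
\sum\langle Y,\Phi Y\rangle=\langle G,\Phi_{13}G\rangle=\frac{q-1}{2q}|G|^2+O(\sqrt\eta\,n)\ge\frac1q\sum|Y|^2-C\sqrt\eta\,n\ .
\ee
Since $\Phi\le1/q$ on skew matrices, the inequality between the two ends persists with $S$ in place of $Y$. Thus $\sum\langle S,A\rangle\ge2\sum|S|^2-C\sqrt\eta\,n$, which completes \eqref{lower}.

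Finally let $X=\sum\gamma_{cb}A^{cb}$, with independent standard Gaussian coefficients. By \eqref{Aprop} and \eqref{lower},
\[
\mathbb E\tr X^2\ge cn\ ,\qquad \mathbb E\tr X^4\le3\tr\Big(\sum A^2\Big)^2\le Cn\ ,\qquad \mathbb E(\tr X)^2\le Cn\ .
\]
H\"older's inequality gives $\mathbb E\tr(X_++X_-)\ge cn$. For $n>n_0$ it follows that $\mathbb E\min(\tr X_+,\tr X_-)\ge cn$. So some realisation satisfies
\[
\min(\tr X_+,\tr X_-)\ge c\big(n+|X|^2+\eta^{-1/2}\cE(X)\big)\ .
\]
The left side is at most $\sqrt n\,|X|$, whence $|X|^2\le Cn$ and $\cE(X)\le C\sqrt\eta\,n$. Changing the sign of $X$ if necessary, we may assume that $X_+$ has rank at most $n/2$. The projection $P=\one(X>s)$ satisfies $\tr X_+\le sn+|X|\sqrt{\tr P}$, so $\tr P\ge cn$ for all $s$ in a fixed interval of small positive numbers. Choosing $s$ in this interval by \eqref{round} proves (B).

\medskip\noindent{\bf (C) One plane.} {\it For every $\delta>0$ there is $\eta>0$, independent of $n$, such that the following holds. If $f$ is $\eta$-flat and $\cK$ is a linear map from $V^{\otimes q}$ to a Euclidean space with $|\cK|^2\le\eta n$, then some oriented $p$-plane $E$ satisfies}
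\be\label{oneplane}
|TP_E-U_E|+|T^*U_E-P_E|+|\cK U_E|\le\delta\ .
\ee

Simply iterating (B) would accumulate errors over $\log n$ steps. We use a minimality argument instead. Let $\epsilon$ be small and put $\eta=\epsilon^6$. Define a matrix $H\ge0$, with $\tr H\le3\eta n$, by requiring for all projections $P$ that
\[
\tr(HP)=\tr\big((1-h)P\big)+|P_1J|^2+|\cK P_1|^2\ .
\]
Call a non-zero projection {\it good} if $\cE(P)+\tr(HP)\le\epsilon^{1/4}\tr P$. By \eqref{restrict}, $f_P$ is then $C\epsilon^{1/4}$-flat.

It suffices to find a good projection of rank at most $n_0$. Indeed, by compactness in dimensions up to $n_0$, for small $\epsilon$ the form $f_P$ is as close as we wish to an exact solution with $h=1$. By \cite{GG,Nagy,Pap2} such a solution is a sum of forms $\nu_E$ on orthogonal planes. Any one of these planes makes the first and third terms of \eqref{oneplane} small. The second is then small because $\|T\|\le1$.

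Choose projections $Q_1,Q_2,\dots$ as follows. Put $S_k=Q_1+\dots+Q_k$ and $W_k=(1+S_k)^{-1}$, with $S_0=0$. Let $Q_k$ have least rank among the non-zero projections satisfying
\be\label{adm}
\cE(Q)\le\epsilon\tr Q\ ,\qquad \tr(QW_{k-1})\ge\tfrac12\tr Q\ ,
\ee
and stop when there is none. With $W=W_{k-1}$ and $Q=Q_k$,
\[
W-W_k=WQ(1+QWQ)^{-1}QW\ge\tfrac12WQW\ ,
\]
and the right side has trace at least $\frac18\tr Q$. So the process stops, with $\sum\tr Q_k\le8n$. At the end $\tr W<n/2$, since otherwise $Q=1$ would satisfy \eqref{adm}.

Put $\gamma=1/256$ and
\be
\Theta_k=\gamma(\gamma+S_{k-1})^{-1}-\gamma(\gamma+S_k)^{-1}\ge0\ .
\ee
Then $\Theta_k$ has rank at most $\tr Q_k$, and $\sum\Theta_k\le1$. Also $\sum\tr\Theta_k\ge\tr(1-W)>n/2$ for the final $W$. We claim that
\be\label{theta}
\sum\cE(\Theta_k)\le C\epsilon n\ .
\ee
Let $\cH$ be the abstract direct sum of the ranges of the $Q_k$. Define $B:\cH\to V\oplus\cH$ by $Bv=(\sum v_k,\sqrt\gamma\,v)$. Put $D_I''=\bigoplus Q_kD_IQ_k$ and $\hat D_I=D_I\oplus D_I''$. Then $Z_I=\hat D_IB-BD_I''$ satisfies
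\[
\sum|Z_I|^2=\tfrac12\sum\cE(Q_k)\le4\epsilon n\ .
\]
Gram--Schmidt gives $B=OR$, with $O$ an isometry, $R$ upper triangular and $\|R^{-1}\|^2\le1/\gamma$. Let $o_k$ project onto the image under $O$ of the $k$th summand, and let $o_\infty=1-\sum o_k$. In the identity
\[
\hat D_IO=O\,(RD_I''R^{-1})+Z_IR^{-1}
\]
the matrix in brackets is block upper triangular. Hence the blocks $o_l\hat D_Io_k$ with $l>k$ have total squared norm at most $4\epsilon n/\gamma$. By skewness the same holds for $l<k$, so $\sum_{I,k}|[\hat D_I,o_k]|^2\le C\epsilon n$. The sum $o_1+\dots+o_k$ projects onto the image under $B$ of the first $k$ summands, so its compression to $V$ is $S_k(\gamma+S_k)^{-1}$. Thus $o_k$ compresses to $\Theta_k$. Since $\hat D_I$ preserves $V$, \eqref{theta} follows.

By \eqref{round} and \eqref{theta}, there is $s\in[\frac1{64},\frac1{32}]$ such that the projections $P_k=\one(\Theta_k>s)$ satisfy
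\be
\sum\cE(P_k)\le C\sqrt\epsilon\,n\ ,\qquad \sum P_k\le64\ ,\qquad \sum\tr P_k\ge\frac n2-8ns\ge\frac n4\ .
\ee
The good $P_k$ therefore have total rank at least $n/8$. Furthermore $P_k\le64\gamma(\gamma+S_{k-1})^{-1}$, which implies $\|P_kS_{k-1}P_k\|\le\frac14$. Hence
\be\label{uncov}
P_kW_{k-1}P_k\ge\tfrac34P_k\ .
\ee

Suppose that every good $P_k$ has rank greater than $n_0$. Applying (B) to $f_{P_k}$ and using \eqref{restrict}, we find $P_k'\le P_k$ with
\[
c\tr P_k\le\tr P_k'\le\tfrac12\tr P_k\ ,\qquad \cE(P_k')\le C\epsilon^{1/16}\tr P_k'\ .
\]
Apply (A) to the family $P_k'/8$ with $t=\epsilon^{-1/32}$, and put $X_k=e^{-t\Delta}P_k'$. Then $\sum\cE(X_k)\le C\epsilon^3n$, so for some $k$
\[
\cE(X_k)\le C\epsilon^3\tr P_k'\ ,\qquad |X_k-P_k'|^2\le C\epsilon^{1/32}\tr P_k'\ .
\]
By \eqref{round}, some $Q=\one(X_k>s')$ with $\frac14\le s'\le\frac34$ has $\cE(Q)\le C\epsilon^{3/2}\tr P_k'$. Expanding in eigenbases of $X_k$ and $P_k'$ shows that $|Q-P_k'|\le4|X_k-P_k'|$. In view of \eqref{uncov}, for small $\epsilon$ this $Q$ is non-zero and satisfies \eqref{adm} at step $k$. But $\tr Q<\tr P_k\le\tr Q_k$, contradicting the choice of $Q_k$. This proves (C).

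\subsection{Approximate solutions when $h$ is arbitrary}

We now drop the flatness assumption. We first extend (C). We then remove all the almost decoupled planes simultaneously, and use the extension to bound what is left.

\medskip\noindent{\bf (D) One plane, at some scale.} {\it For every $\delta'>0$ there is $\eta>0$, independent of $n$, such that if $f\ne0$ and $|J|+|\cK|\le\eta|M|$, then there are $\lambda>0$ and an oriented $p$-plane $E$ with}
\be\label{scaleplane}
|T^*U_E-\lambda P_E|\le\delta'\lambda\ ,\qquad |(M-\lambda^2)U_E|+|\cK U_E|\le\delta'\lambda^2\ .
\ee

Rescale so that $\tr h^2=1$. Discard the kernel of $h$ and use an eigenbasis, with eigenvalues $\mu_a>0$. Evaluating $D_I\cdot h$ in two ways gives
\[
(\mu_b-\mu_a)f_{abI}=(J_I)_{aK}f_{bK}+(J_I)_{bK}f_{aK}\ .
\]
The tensors $Te_b/\sqrt{\mu_b}$ are orthonormal. So, with $w_{ab}$ as in \eqref{weights},
\be
\sum w_{ab}\frac{(\mu_a-\mu_b)^2}{\mu_a+\mu_b}\le2\eta^2\ ,\qquad\text{and hence}\qquad \sum w_{ab}|\mu_a-\mu_b|\le2\eta\ .
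\ee
Divide the $\log\mu$ axis into intervals of length $\theta=\sqrt\eta$, with a uniformly random offset. Two eigenvalues are separated with probability at most $C\theta^{-1}|\mu_a-\mu_b|/(\mu_a+\mu_b)$. For some offset, then, the sum of $w_{ab}\mu_a$ over separated pairs is at most $C\theta$.

Let $P_k$ be the resulting spectral projections, $n_k$ their ranks, and $\lambda_k^2$ the upper ends of the corresponding ranges of $\mu$. Put $f_k=f_{P_k}$, $f'=\sum f_k$ and $\chi=f-f'$. Then $\tr(hh_\chi)\le C\theta$. Since $h_{f'}\le h$ we have $h_\chi\le4h$, and so $\tr h_\chi^2\le C\theta$. It follows that $|M-M_{f'}|^2\le C\theta$. Using \eqref{JM} and $\tr(P_kh)-\tr h_{f_k}=\tr(P_kh_\chi)$, we get
\be
\sum|J(f_k)|^2+\sum\lambda_k^2\tr(\lambda_k^2P_k-h_{f_k})\le C\theta\ .
\ee
On $(P_kV)^{\otimes q}$ define
\[
\cK_k=\big(\lambda_k^{-2}\cK,\ \lambda_k^{-2}(M-M_{f'}),\ \lambda_k^{-1}T_\chi^*\big)\ .
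\]
The same bounds give $\sum\lambda_k^4|\cK_k|^2\le C\theta$, whereas $\sum\lambda_k^4n_k\ge1$. So for some $k$ the form $f_k/\lambda_k$ is $C\theta$-flat and $|\cK_k|^2\le C\theta n_k$. Applying (C) to it proves (D), with $\lambda=\lambda_k$.

\medskip\noindent{\bf (E) A linear estimate for each plane.} Given an oriented $p$-plane $E$, write
\be
f=\lambda\nu_E+m+f^\perp\ ,\qquad m=m_1+\dots+m_q\ ,
\ee
where $f^\perp\in\Lambda^pE^\perp$ and $m_k$ has exactly $k$ indices in $E^\perp$. Note that $TP_E-\lambda U_E=T_mP_E$ has norm between $|m|/\sqrt p$ and $|m|$. For $j\in\mathbb Z$, let $V_j$ be the spectral subspace on which $h\le4^j$.

Call $E$ a {\it block of level $j$} if $E\subset V_j$, if $E$ is a critical point of the function $\lambda(E)$ among planes in $V_j$, and if
\be\label{block}
C_1\lambda\le2^j\le4C_1\lambda\ ,\qquad |m|\le\delta\lambda\ .
\ee
The constant $C_1\ge2$, and after it the small constant $\delta$, will be fixed below in terms of $p$. We claim that every block satisfies
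\be\label{local}
\lambda|m|\le C|J_E|\ ,\qquad\text{where }|J_E|^2=\sum_{I\subset E}|J_I|^2\ .
\ee
Here we use a basis whose first $p$ vectors $e_a$ span $E$.

Write $T^*U_Ee_a=\lambda e_a+w_a$ with $w_a\in E^\perp$. Put $|w|^2=\sum|w_a|^2=|m_1|^2/p$ and $|Tw|^2=\sum|Tw_a|^2$. Criticality says that $w_a\perp V_j$. Therefore
\be\label{high}
|Tw|\ge C_1\lambda|w|\ ,\qquad \langle Tw_a,Te_b\rangle=0\ .
\ee
For $I\subset E$ we have $D_I=\lambda D_I^0+D_I^1+D_I^2$, where the three terms come from $\nu_E$, $m_1$ and $m_2$. The $D_I^0$ span $\mathfrak{so}(E)$. For $2\le k\le q$, the part of $J_I$ with $k$ indices in $E^\perp$ is $\lambda D_I^0\cdot m_k+O(|m|^2)$, except that for $k=q$ there is an additional term $D_I^1\cdot f^\perp=O(|Tw|)$. Since $\mathfrak{so}(E)$ has no invariants in $\Lambda^{p-k}E$, we find, with $\rho=|J_E|+|m|^2$,
\be\label{mk}
\lambda|m_k|\le C\rho\quad(2\le k<q)\ ,\qquad \lambda|m_q|\le C(\rho+|Tw|)\ .
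\ee
Next take $b\ne a$, and let $I$ list the other $p-2$ indices of $E$. Then $\sqrt{q!}\,D_Ie_b=\pm(\lambda e_a+w_a)$. Substitute this into the identity
\[
TD_Ie_b=D_I\cdot(Te_b)-T_{J_I}e_b\ .
\]
Since $D_I^0$ annihilates $T_{m_q}e_b$, the first bound in \eqref{mk} gives
\[
\lambda Te_a+Tw_a=\lambda^2\zeta_a+O(\lambda|w|+\rho)\ ,\qquad \zeta_a\in\Lambda^qE\ ,\quad|\zeta_a|\le C\ .
\]
Take the inner product with $Tw_a$. The first term drops out by \eqref{high}, and $\langle w_a,T^*\zeta_a\rangle=O(|w|^2)$. We obtain $|Tw|\le C_0(\lambda|w|+\rho)$, with $C_0\ge1$ independent of $C_1$ and $\delta$.

Fix $C_1=2C_0$. Then \eqref{high} gives $\lambda|w|+|Tw|\le C\rho$, so $\lambda|m|\le C\rho$ by \eqref{mk}. For small $\delta$ the term $|m|^2$ in $\rho$ can be absorbed on the left, which proves \eqref{local}.

\medskip\noindent{\bf (F) A maximal family of planes.} Choose a maximal family of blocks $E_i$, possibly empty, subject to
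\be\label{sep}
o_{ik}:=\|P_iP_k\|\le\delta\qquad(i\ne k)\ .
\ee
It is finite because the Grassmannian is compact. We write $P_i,U_i,\Pi_i,\lambda_i,j_i,m^{(i)}$ for the data of $E_i$. On the abstract direct sum $\cH=\bigoplus E_i$ define
\be
Bx=\sum x_i\ ,\qquad \cU x=\sum U_ix_i\ ,\qquad (\Lambda x)_i=\lambda_ix_i\ .
\ee
Criticality can be written as
\be\label{crit}
\Pi_iTP_{V_{j_i}}=\lambda_iU_i\ .
\ee
Let $\beta=\|\cU\|^2=\|\sum\Pi_i\|$. By \eqref{crit}, the sum of $\lambda_i^2P_i$ over the blocks of level $j$ is at most $\beta hP_{V_j}$. Hence
\[
BB^*=\sum P_i\le C\beta\sum_j4^{-j}hP_{V_j}\le C\beta\ .
\]
The off-diagonal blocks of $\cU^*\cU$ have norm at most $o_{ik}^q\le\delta\tr(P_iP_k)$, since $q\ge3$. Summing along rows gives $\|\cU^*\cU-1\|\le C\delta\beta$, and in particular $\beta\le1+C\delta\beta$. We now fix $\delta\le\frac14$ so small that \eqref{local} holds and
\be\label{frames}
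\tfrac12\le\cU^*\cU\le2\ ,\qquad \sum P_i\le C\ .
\ee
It follows that $\sum|J_{E_i}|^2\le C|J|^2$, so by \eqref{local}
\be\label{leak}
|(TB-\cU\Lambda)\Lambda|^2\le\sum\lambda_i^2|m^{(i)}|^2\le C|J|^2\ .
\ee

Suppose that $i\ne k$ and $j_k\le j_i$. Then $\lambda_k\le4\lambda_i$ and $E_k\subset V_{j_i}$, so \eqref{crit} gives
\[
\lambda_iU_iP_k=\lambda_k\Pi_iU_k+\Pi_iT_{m^{(k)}}P_k\ .
\]
The first term on the right has operator norm at most $4\lambda_i\delta^2o_{ik}$. Thus $\lambda_io_{ik}\le2|\Pi_iT_{m^{(k)}}P_k|$. Square this, multiply by $\lambda_k^2$ and sum, using \eqref{frames} and \eqref{leak}. The result is
\be\label{overlap}
|\Lambda(B^*B-1)\Lambda|^2=\sum_{i\ne k}\lambda_i^2\lambda_k^2|P_iP_k|^2\le C|J|^2\ .
\ee

Now put $g_0=\sum\lambda_i\nu_{E_i}$ and $r=f-g_0$. We have $T_{g_0}=\cU\Lambda B^*$ and
\[
T_rB\Lambda=(TB-\cU\Lambda)\Lambda-\cU\Lambda(B^*B-1)\Lambda\ .
\]
So \eqref{leak} and \eqref{overlap} imply
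\be\label{rem}
|T_{g_0}T_r^*|+|M_f-\cU\Lambda^2\cU^*-M_r|+|J(r)|\le C|J|\ .
\ee
For the last term we used that the linear map $M\mapsto J$ annihilates $\cU\Lambda^2\cU^*=\sum\lambda_i^2M_{\nu_{E_i}}$.

\medskip\noindent{\bf (G) The remainder is small.} We claim that
\be\label{rsmall}
\|r\|_4^2=|M_r|\le C|J|\ .
\ee
Let $\delta'$ be sufficiently small in terms of $p$ and $\delta$. If $|M_r|$ exceeds a large enough multiple of $|J|$, then by \eqref{rem} we may apply (D) to $r$ with $\cK=T_{g_0}T_r^*$. We shall turn the resulting plane $E$ into a new block.

The map $Y=\lambda^{-1}T_r^*U_E$ satisfies $Y=P_E+O(\delta')$, $T_rY=\lambda U_E+O(\delta'\lambda)$ and $T_{g_0}Y=O(\delta'\lambda)$. Its range $E'$ is therefore an oriented $p$-plane with $T_{g_0}P_{E'}=O(\delta'\lambda)$ and
\be\label{Eprime}
TP_{E'}=\lambda U_{E'}+O(\delta'\lambda)\ ,\qquad T^*U_{E'}=\lambda P_{E'}+O(\delta'\lambda)\ .
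\ee
The first estimate says that $\lambda(E')-\lambda$ and the mixed part $m$ at $E'$ are $O(\delta'\lambda)$, and this implies the second.

Choose $j$ with $\frac32C_1\lambda\le2^j<3C_1\lambda$. Let $P^>$ and $\Pi^>$ be the spectral projections of $h$ and $M$ above $4^j$, so that $TP^>=\Pi^>T$. Put $u=|TP^>P_{E'}|$ and $v=|T^*\Pi^>U_{E'}|$. Since $2^j\ge2\lambda$, \eqref{Eprime} gives
\[
u\le v/2+C\delta'\lambda\ ,\qquad v\le u/2+C\delta'\lambda\ .
\]
Hence $u\le C\delta'\lambda$ and $|P^>P_{E'}|\le C\delta'$. So the projection $E''$ of $E'$ into $V_j$ is within $C\delta'$ of $E'$, and it also satisfies \eqref{Eprime}.

Consider the graphs of maps $A:E''\to V_j\cap E''^\perp$ with $|A|\le\sqrt{\delta'}$. Since $\|TP_{V_j}\|\le C\lambda$, the function $\lambda(\cdot)$ takes on such a graph the value
\[
\frac{\lambda(E'')+O(\delta'\lambda|A|)+O(\lambda|A|^p)}{\det(1+A^*A)^{1/2}}\ .
\]
This is less than $\lambda(E'')$ when $|A|=\sqrt{\delta'}$. So it has an interior maximum, at a plane $\tilde E$. There $TP_{\tilde E}=\lambda U_{\tilde E}+O(\sqrt{\delta'}\lambda)$, and hence $\tilde E$ is a block of level $j$.

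It remains to check \eqref{sep}. If $\lambda_i\ge\delta\lambda/8$, then \eqref{frames} gives
\[
\lambda_i|P_iP_{E'}|\le2|T_{g_0}P_{E'}|\le C\delta'\lambda\ .
\]
If $\lambda_i<\delta\lambda/8$, then \eqref{Eprime} gives
\[
\lambda\|P_iP_{E'}\|\le\|TP_i\|+C\delta'\lambda\le2\lambda_i+C\delta'\lambda\ .
\]
In both cases $\|P_iP_{\tilde E}\|\le\delta/4+C\delta'/\delta+C\sqrt{\delta'}\le\delta$. Thus $\tilde E$ can be added to the family. This contradicts maximality and proves \eqref{rsmall}.

\medskip\noindent{\bf (H) Making the planes orthogonal.} The following argument is a matrix form of the quantum union bound \cite{Gao}; see also \cite{dlS}. Order the blocks so that $\lambda_1\ge\lambda_2\ge\dots$, and write $B^*B=1+R+R^*$ with $R$ strictly block upper triangular. By \eqref{overlap}, $|R\Lambda^2|\le C|J|$. The symmetric part of $1+R$ is at least $\frac12$, so $\|(1+R)^{-1}\|\le2$. The maps $X=B(1+R)^{-1}$ and $Y=(1+R)^{-1}R$ satisfy
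\be\label{XY}
X^*X+Y^*Y=1\ ,\qquad B-X=XR\ ,\qquad |Y\Lambda^2|+|(B-X)\Lambda^2|\le C|J|\ .
\ee

Let $d_k$ be the squared norm of the restriction of $Y$ to the summand $E_k$, and let $k_0=\lfloor n/p\rfloor$. Since $X$ is a contraction into $V$, we have $\sum_{i\le k}(p-d_i)\le n$. So $\sum_{i\le k}d_i\ge k-k_0$ for $k>k_0$, and summation by parts gives
\be\label{discard}
\sum_{k>k_0}\lambda_k^4\le\sum_k\lambda_k^4d_k\le C|J|^2\ .
\ee
The summands with $k\le k_0$ have total dimension at most $n$. The restriction $X_0$ of $X$ to their sum therefore has a polar decomposition $X_0=W(X_0^*X_0)^{1/2}$, with $W$ an isometry into $V$. For $x$ in this sum,
\[
|(W-X)x|^2\le\langle x,(1-X_0^*X_0)x\rangle=|Yx|^2\ .
\]
Extend $W$ by zero on the other summands, and define $\cU'$ on $E_k$ as $W^{\otimes q}U_k$. On each summand $|\cU-\cU'|\le C|B-W|$. By \eqref{XY} and \eqref{discard},
\be\label{moved}
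|(B-W)\Lambda^2|+|(\cU-\cU')\Lambda^2|\le C|J|\ .
\ee

We take
\be
g=\sum_{k\le k_0}\lambda_k\,\nu_{WE_k}\ .
\ee
This is a sum of simple forms on orthogonal planes, with $T_g=\cU'\Lambda W^*$ and $M_g=\cU'\Lambda^2\cU'^*$. Equations \eqref{rem}, \eqref{rsmall} and \eqref{moved} give $|M_f-M_g|\le C|J|$. Furthermore
\[
T_f-T_g=T_r+\cU\Lambda(B-W)^*+(\cU-\cU')\Lambda W^*\ ,
\]
and $\|Z\Lambda\|_4^2=|Z\Lambda^2Z^*|\le\|Z\|\,|Z\Lambda^2|$ for any $Z$. Together with \eqref{frames}, \eqref{rsmall} and \eqref{moved}, this gives $\|f-g\|_4^2\le C|J|$.

For the last term of \eqref{main}, put $\chi=f-g$. Let $P_i,\Pi_i$ now refer to the planes of $g$, and let $\Pi=\sum\Pi_i$. By what we have proved, the operator
\[
Z=T_\chi T_g^*+T_gT_\chi^*=M_f-M_g-M_\chi
\]
has $|Z|\le C|J|$. Multiplying by $1-\Pi$ on the left gives
\[
\sum\lambda_i^2|(1-\Pi)T_\chi P_i|^2\le|Z|^2\ .
\]
Put $x_{ik}=|\Pi_kT_\chi P_i|$. Exchanging the first two indices of $\chi$ shows that $\sum_{i\ne k}x_{ik}^2\le|(1-\Pi)T_\chi P_k|^2$ for each $k$. So $\sum_{i\ne k}\lambda_k^2x_{ik}^2\le|Z|^2$. This controls the terms $\lambda_i^2x_{ik}^2$ with $i\ne k$ and $\lambda_i\le\lambda_k$. For the others we use
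\[
\lambda_ix_{ik}\le|\Pi_kZ\Pi_i|+\lambda_kx_{ki}\ ,\qquad 2\lambda_ix_{ii}=|\Pi_iZ\Pi_i|\ .
\]
Hence $\tr h_gh_\chi=\sum\lambda_i^2|T_\chi P_i|^2\le C|J|^2$. Since $h_f\le2h_g+2h_\chi$, the proof of \eqref{main} is complete.

\section{Discussion}

The estimate is sharp in several respects. By \eqref{JM} and \eqref{main}, the violation of the fundamental identity is equivalent, in all dimensions at once, to a distance from the set of exact solutions $g$:
\be
\frac1p\,|J(f)|\le\inf_g|M_f-M_g|\le C_p\,|J(f)|\ .
\ee
The power in $\|f-g\|_4\le C|J|^{1/2}$ is forced by scaling. The restriction $p\ge4$ is necessary, as the structure constants of $su(3)$ show.

The Schatten 4-norm cannot be replaced by a Schatten $s$-norm with $s<4$. It is enough to consider $s\ge2$. Let $f$ be the direct sum of $k$ copies of a fixed form with $J\ne0$ and $\|T\|=1$, so that $|J(f)|$ is proportional to $\sqrt k$. Suppose that a solution $g$ lies at $s$-distance $d$ from $f$. The summands of $g$ with $\lambda>2$ have total $s$-norm at most $2d$, so deleting them gives a solution $g'$ at distance at most $3d$. Then
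\[
|J(f)|\le p\,|M_f-M_{g'}|\le3p\,|f-g'|\le9p\,n^{1/2-1/s}d\ .
\]
Hence $d$ grows at least like $k^{1/s}$, whereas $|J(f)|^{1/2}$ grows like $k^{1/4}$.

For membranes, take $p=4$ and a sequence of algebras normalised by $h=1$. Suppose that the relative violation $|J|/|M|$ tends to zero, however slowly, as $n\to\infty$. Then $|f-g|^2=o(n)$. So all but $o(n)$ of the generators fall into groups of four whose couplings to the other generators tend to zero. Imposing the fundamental identity only in this asymptotic mean square sense therefore still leads to decoupled copies of the four dimensional algebra.

The theorem does not exclude regularisations in which the identity is recovered only on a vanishing fraction of the modes, and the proof relies throughout on a positive definite metric. We have also not obtained a numerical value for $C_p$, because of the compactness argument in step (C). It would be interesting to find the best constant for $p=4$.

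\end{document}
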